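\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Sharp bounds for wavefront speeds]{Sharp bounds for admissible wavefront
speeds in a reaction-diffusion equation with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a unimodal birth function with negative Schwarzian and positive fixed
point $\kappa$. E.~and S.~Trofimchuk conjectured that the wavefront speeds of
$u_t=\Delta u-u+g(u(t-h,x))$ fill the interval $[c_*,c^*_{opt}]$ determined by the
linearizations at $0$ and $\kappa$. We disprove this and find the asymptotically
exact replacement. Under the usual feedback and subtangency conditions, the largest
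value of $|g'(\kappa)|-1$ that guarantees a front of speed $c\ge c_*$ is equivalent
to $\sqrt{2/\ell}\,e^{-\ell h/2}$ as $h\to\infty$, where $\ell^2=c^2(1-\ell)$. The
earlier sufficient bound is of order $e^{-\ell h}$. On the other hand, we prove the
conjecture for Nicholson's nonlinearity $pxe^{-x}$ with $e^2<p\le e^{1+\sqrt2}$ and
all delays. The same argument proves Smith's global stability conjecture for all
$h\ge3\pi/4$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the speeds of travelling fronts in the population model
\begin{equation}\label{pde}
u_t(t,x)=\Delta u(t,x)-u(t,x)+g(u(t-h,x)),\qquad u\ge0,\ x\in\R^m,\ h>0 .
\end{equation}
The profile of a wave $u=\phi(t+\nu\cdot x/c)$, $|\nu|=1$, $c>0$, solves
\begin{equation}\label{twe}
c^{-2}\phi''(t)-\phi'(t)-\phi(t)+g(\phi(t-h))=0,\qquad t\in\R .
\end{equation}
A bounded positive solution with $\phi(-\infty)=0$ is a \emph{semi-wavefront}. It
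is a \emph{wavefront} if it also tends to the positive equilibrium at $+\infty$.
We write $\mathcal C$ for the set of wavefront speeds. The value $c=\infty$ will
refer to
\begin{equation}\label{dde}
u'(t)=-u(t)+g(u(t-h)).
\end{equation}
Our standing hypothesis is essentially that of \cite{TT}, restricted to the
nonmonotone case.
\begin{description}
\item[(H)] $g\in C(\R_+,\R_+)$, $g(0)=0$, $1<g'(0)<\infty$, and $g>0$ on
$(0,\infty)$. The only local extremum of $g$ in $(0,\infty)$ is a maximum at $x_M$,
and the only positive fixed point is $\kappa>x_M$. On $I=[g(g(x_M)),g(x_M)]$ the
function $g$ is $C^3$, and for $x\in I\setminus\{x_M\}$ we have $g'\ne0$ and
$Sg=g'''/g'-\frac32(g''/g')^2<0$.
\end{description}
Put $\Gamma=g'(\kappa)<0$. We also use the feedback and subtangency conditions
\begin{description}
\item[(F)] $(g(x)-\kappa)(x-\kappa)<0$ for $x\in I\setminus\{\kappa\}$;
\item[(S)] $g(x)\le g'(0)x$ for $x\ge0$.
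\end{description}
Let $c_*$ be the least speed for which $(z/c)^2-z-1+g'(0)e^{-zh}$ has a positive
zero. The speeds for which
\begin{equation}\label{char}
(z/c)^2-z-1+\Gamma e^{-zh}=0
\end{equation}
has exactly one root with $\Re z>0$ form an interval with endpoints $0$ and
$c^*_{opt}\le\infty$, see \cite[Section 2]{TT}. We take the following facts from
the literature.

\begin{proposition}\label{known}
Assume {\bf(H)}.

{\rm(a)} Semi-wavefronts, as well as positive solutions of \eqref{dde}, are bounded
and have a positive lower limit at $+\infty$ \cite{gyt,TAT,TT}.

{\rm(b)} There is no semi-wavefront with $c<c_*$. Under {\bf(S)} there is one for
every $c\ge c_*$ \cite{TAT,TT}.

{\rm(c)} If $g$ is smooth and {\bf(F)} holds, there is no wavefront with
$c>c^*_{opt}$ \cite{TTT}.
\end{proposition}

It remains to decide which semi-wavefronts converge to $\kappa$. Let
$-\ell<0<\mu$ be the roots of $(z/c)^2-z-1$. Then $\ell\mu=\mu-\ell=c^2$, and $\ell$
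increases from $0$ to $1$ with $c$. The main theorem of \cite{TT} gives convergence
when
\begin{equation}\label{old}
\frac{\mu+\ell}{\mu e^{\ell h}+\ell e^{-\mu h}}\ge\frac{\Gamma^2+\Gamma}{\Gamma^2+1}.
\end{equation}
For long delays this requires $|\Gamma|-1=O(e^{-\ell h})$. The conditions obtained
in \cite{TAT}, in \cite{FT} for large speeds, and in \cite{ltt} for \eqref{dde}
require $|\Gamma|-1=O(e^{-h})$. In contrast, $c\le c^*_{opt}$ allows $|\Gamma|-1$
to be of order $h^{-2}$. It was conjectured in \cite{TT} that
\begin{equation}\label{conj}
\mathcal C=[c_*,c^*_{opt}]\quad\text{for smooth $g$ satisfying {\bf(H)}.}
\end{equation}

This is the wave counterpart of Smith's conjecture \cite{smith} that local
stability implies global stability in \eqref{dde} for $g(x)=pxe^{-x}$, and of its
extensions to maps with negative Schwarzian \cite{LPRTT,LTT02}. In \cite{LTT02},
global stability was proved for a nonlinearity of fixed shape when $|\Gamma|-1$ and
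$h(|\Gamma|-1)^{1/8}$ are small. Wright's conjecture was settled with computer
assistance in \cite{BJ}; see \cite{DHKT} for recent progress on its Schwarzian
version. The discrete analogue for Clark's equation was disproved in \cite{JP} by
means of a subcritical bifurcation.

We show that, for long delays, the true threshold is
\[
\theta=\theta(h,c)=\sqrt{2/\ell}\;e^{-\ell h/2}.
\]

\begin{theorem}\label{main}
Assume {\bf(H)}. There are an absolute constant $\delta>0$ and, for
$c_0>0$ and $\varepsilon\in(0,1)$, a number $h_0(c_0,\varepsilon)$ such that every
semi-wavefront of speed $c$ is a wavefront in each of the following cases:

{\rm(i)} $|\Gamma|-1\le\delta(1+\ell h)^{-3}e^{-\ell h/2}$;

{\rm(ii)} {\bf(F)} holds, $c\ge c_0$, $h\ge h_0(c_0,\varepsilon)$ and
$|\Gamma|-1\le(1-\varepsilon)\theta(h,c)$.

\noindent In particular, under {\bf(S)} each such $c\ge c_*$ belongs to
$\mathcal C$. Under {\bf(F)} and {\bf(S)}, we have $\mathcal C=[c_*,\infty)$ if
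$|\Gamma|\le1+(\sqrt2-\varepsilon)e^{-h/2}$ and $h$ exceeds a number depending only
on $\varepsilon$.
\end{theorem}

\begin{theorem}\label{counter}
Fix $c>0$ and $\varepsilon\in(0,1)$. For every sufficiently large $h$ there is a
real-analytic $g$ satisfying {\bf(H)}, {\bf(F)} and {\bf(S)}, with $Sg<0$ on
$(0,\infty)\setminus\{x_M\}$, such that
\[
|\Gamma|-1\le(1+\varepsilon)\theta(h,c),\qquad c_*<c<c^*_{opt}=\infty,\qquad
c\notin\mathcal C .
\]
Hence \eqref{conj} is false, and the bound in Theorem \ref{main}{\rm(ii)} is
asymptotically optimal.
\end{theorem}

The Schwarzian condition alone is therefore too weak for \eqref{conj}. For
Nicholson's equation, all $c\ge c_*$ are known to be admissible when $1<p\le e^2$,
see \cite{GT,TT}. We determine $\mathcal C$ in a range where $c^*_{opt}$ can be
finite.

\begin{theorem}\label{nich}
Let $g(x)=pxe^{-x}$ with $e^2<p\le e^{1+\sqrt2}=11.18\ldots$, and let $h>0$. Then
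\eqref{pde} has a wavefront of speed $c$ if and only if $c_*\le c\le c^*_{opt}$. If
$z+1=\Gamma e^{-zh}$ has no root with $\Re z>0$, then $\kappa$ attracts all positive
solutions of \eqref{dde}. Consequently, Smith's conjecture holds for all $p>1$ when
$h\ge3\pi/4$.
\end{theorem}

Two questions are left open. Theorem \ref{main} is a result for long delays: case
(i) contains \eqref{old} once $\ell h$ exceeds an absolute constant, but we do not
find the optimal bound under {\bf(H)} for short delays. Nor do we decide
\eqref{conj} for Nicholson's equation with $p>e^{1+\sqrt2}$.

Section 2 treats the characteristic equation at $\kappa$ and proves a frequency
inequality. Section 3 contains estimates for solutions separated from zero. Theorems
\ref{main}, \ref{counter} and \ref{nich} are proved in Sections 4, 5 and 6.

\section{Characteristic equations}

Bounded solutions of \eqref{twe} satisfy
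\begin{equation}\label{ie}
\phi=K*g(\phi),\qquad K(t)=k(t-h),\qquad
k(t)=\begin{cases}k_0e^{-\ell t},&t\ge0,\\ k_0e^{\mu t},&t<0,\end{cases}
\end{equation}
where $k_0=\ell\mu/(\ell+\mu)\in[\ell/2,\ell]$. The kernel $K$ is a log-concave
probability density with mean $h+1$ and variance $\ell^{-2}+\mu^{-2}$. Its Fourier
transform is
\[
\widehat K(\omega)=\frac{e^{-i\omega h}}{(1+i\omega/\ell)(1-i\omega/\mu)} .
\]
Sections 2, 3, 4 and 6 include the case $c=\infty$, with $\ell=k_0=1$ and
$\mu=\infty$.

Let $\Theta(\omega)=\omega h+\arctan(\omega/\ell)-\arctan(\omega/\mu)$. If
$\Theta(\omega)\ge\pi$, then $\omega h>\pi/2$ and
$\omega\Theta'(\omega)\ge\omega h-1/2>0$. So $\Theta=\pi$ has a unique root
$\omega_0$, and $\pi/(2h)<\omega_0<\pi/h$. Set
\begin{equation}\label{a0}
a_0=a_0(h,c)=|\widehat K(\omega_0)|^{-1}\ge\sqrt{1+\omega_0^2}.
\end{equation}

\begin{lemma}\label{roots}
Equation \eqref{char} has exactly one root with $\Re z>0$ (no such root, if
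$c=\infty$) if and only if $|\Gamma|\le a_0$.
\end{lemma}
\begin{proof}
Write \eqref{char} as $D(z):=(1+z-z^2/c^2)e^{zh}=-|\Gamma|$ and increase $|\Gamma|$
from $0$. The root count is as stated at $\Gamma=0$, and roots in $\Re z\ge0$ stay
bounded for bounded $\Gamma$. A root $i\omega$ with $\omega\ge0$ requires
$\Theta(\omega)\in\pi+2\pi\mathbb N_0$ and $|\Gamma|=|D(i\omega)|$. This first
happens at $|\Gamma|=a_0$. Every such root crosses to the right, because
$\Re(D'/D)(i\omega)=\Theta'(\omega)>0$.
\end{proof}

The next lemma, needed only in Section 6, is a quantitative version of Popov's
frequency condition \cite{popov}.

\begin{lemma}\label{freq}
There is $q>0$ such that $\Pi(\omega)=-\Re[(1+iq\omega)\widehat K(\omega)]$
satisfies, for all real $\omega$,
\[
a_0\Pi(\omega)\le1-\frac12\cos^2\frac{\pi\omega}{2\omega_0}\quad\text{if }a_0\le\frac32,
\qquad\qquad \Pi(\omega)\le\frac23\quad\text{if }a_0>\frac32 .
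\]
\end{lemma}
\begin{proof}
Let first $a_0\le3/2$. Put $v=\omega/\omega_0\ge0$, $\tan A=\omega_0/\ell$,
$\tan B=\omega_0/\mu$ and $s^2=\sin^2A+\sin^2B$. Then $0\le B<A$,
$\omega_0h=\pi-A+B$ and $\cos A\cos B=1/a_0\ge2/3$. It follows that
\[
A<0.85,\quad A\le1.13\sin A,\quad \tan B-B<0.1,\quad
\tan^2A+\tan^2B\le\tfrac54,\quad s^2\le\tfrac23 .
\]
Choose $q=\gamma/\omega_0$, where
\[
\gamma=\frac{s^2}{\pi-(A-\sin A\cos A)+(B-\sin B\cos B)} .
\]
The denominator exceeds $2.79$, so $\gamma\le0.3s$ and $\gamma<0.24$. We have
$P(v):=a_0\Pi=-\varrho\cos\Psi$, with
\begin{gather*}
\varrho^2=\frac{1+\gamma^2v^2}{(1+(v^2-1)\sin^2A)(1+(v^2-1)\sin^2B)},\\
\Psi=(\pi-A+B)v+\arctan(v\tan A)-\arctan(v\tan B)-\arctan\gamma v .
\end{gather*}
Here $\Psi(1)=\pi-\arctan\gamma$ and $P(1)=1$, and the choice of $\gamma$ gives
$P'(1)=0$. We must show that $P\le Q:=(3-\cos\pi v)/4$. Differentiation gives
\begin{gather*}
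\Psi'\ge\pi-A-(\tan B-B)-\gamma>1.9,\qquad
|\Psi''|\le0.65(\tan^2A+\tan^2B+\gamma^2)<1,\\
(\ln\varrho)''\le\gamma^2+(\tan^2A+\tan^2B)/8<0.22 .
\end{gather*}

On the interval where $\pi/2<\Psi<3\pi/2$, which contains $v=1$,
\[
(\ln P)''=(\ln\varrho)''-\Psi'^2(1+\tan^2\Psi)-\Psi''\tan\Psi
\le0.22-1.9^2+\frac1{4\cdot1.9^2}<-3 .
\]
Since $(\ln Q)''\ge-\pi^2/4>-3$, $Q(1)=1$ and $Q'(1)=0$, we get $P\le Q$ there. At
all other points with $\Psi\le5\pi/2$ we have $P\le0$. Also $P\le1/2\le Q$ wherever
$\varrho\le1/2$.

Suppose then that $\Psi>5\pi/2$, so that $v>1$, and that $w:=\varrho^{-2}-1<3$. For
$v\ge1$ the function $vA-\arctan(v\tan A)$ increases with $A$. Hence
$\varphi:=\pi v-\Psi$ satisfies
\[
0\le\varphi\le vA-\arctan(vA)+\gamma v .
\]
In particular $v\ge5/2$. With $z=sv$ we obtain
$1+w\ge(1+0.84z^2)/(1+0.09z^2)$. Since $w<3$, this yields $z<2.5$ and then
$w\ge0.48z^2$. Moreover $vA\le1.13z<2.83$, and $\arctan t\ge0.43t$ on $[0,2.83]$.
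Thus $\varphi\le0.95z$ and $\varphi^2\le2w<6$. Therefore
\[
\cos\varphi\ge1-w+\frac{w^2}6-\frac{w^3}{90}\ge1-w+\frac{w^2}8
\ge\frac{1-w}{\sqrt{1+w}}=2\varrho-\frac1\varrho .
\]
The third inequality is clear for $w\le1$. For $1\le w\le3$ it follows from
$w^2/8\ge(w-1)/2$ and $\sqrt{1+w}\le2$. We have proved
$|\varrho e^{-i\varphi}-1/4|\le3/4$, and so
\[
P+\tfrac14\cos\pi v=-\Re\big[e^{i\pi v}(\varrho e^{-i\varphi}-\tfrac14)\big]\le\tfrac34 .
\]

Now let $a_0>3/2$. Since $a_0$ is continuous in $h$ and tends to $1$ as
$h\to\infty$, there is $h_1>h$ with $a_0(h_1,c)=3/2$. Take the number $q$ found
above for $h_1$, so that $\Pi_{h_1}\le2/3$. The modulus of
$(1+iq\omega)\widehat K(\omega)$ does not depend on the delay. It decreases for
$\omega\ge0$, because $\gamma<\tan A$. The phase lag
$\Theta(\omega)-\arctan q\omega$ exceeds $-\pi/2$ and increases with the delay. If
$\Pi_h(\omega)>0$, then the lag at $(h,\omega)$ is positive, so it equals the lag at
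$(h_1,\omega')$ for some $\omega'\in(0,\omega]$. Thus
$\Pi_h(\omega)\le\Pi_{h_1}(\omega')\le2/3$.
\end{proof}

\section{Persistent solutions of Eq. \eqref{twe}}

Assume {\bf(H)}. Call a solution $\psi$ of \eqref{ie} \emph{persistent} if
$0<m:=\inf\psi\le M:=\sup\psi<\infty$. Bounded solutions have bounded derivatives,
so every sequence of translates has a subsequence converging locally uniformly to a
solution. Consider the property
\begin{description}
\item[(L)] $\psi\equiv\kappa$ is the only persistent solution.
\end{description}
By Proposition \ref{known}(a), {\bf(L)} implies that all semi-wavefronts are
wavefronts. For $c=\infty$ it implies that $\kappa$ attracts all positive solutions
of \eqref{dde}.

\begin{lemma}\label{range}
If $\psi\not\equiv\kappa$ is persistent, then $g(M)\le m<\kappa<M\le g(x_M)$ and
$[m,M]\subset I\cap g([m,M])$.
\end{lemma}
\begin{proof}
By \eqref{ie}, $[m,M]\subset g([m,M])$. Since $g(x)-x$ has the sign of $\kappa-x$,
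this forces $m<\kappa<M$. The minimum of $g$ on $[m,M]$ is attained at an endpoint,
and $g(m)>m$. So $g(M)\le m$, and the rest follows.
\end{proof}

We compare $g$ with a linear fractional map, following \cite{LPRTT,ltt}. Fix
$\eta>0$ with $a:=1+\eta\ge|\Gamma|$, and let $b=-g''(\kappa)/(2\Gamma)$.

\begin{lemma}\label{env}
If $x\in I$ and $1+b(x-\kappa)>0$, then $g(x)$ lies between $x$ and
\[
r(x)=\kappa-\frac{a(x-\kappa)}{1+b(x-\kappa)} .
\]
\end{lemma}
\begin{proof}
As $Sg<0$, the function $|g'|^{-1/2}$ is convex on $I\cap(x_M,\infty)$. It lies
above its tangent at $\kappa$, so $|g'(x)|\le a(1+b(x-\kappa))^{-2}$. Integration
shows that $g(x)$ lies between $\kappa$ and $r(x)$ for $x\ge x_M$. For $x<x_M$ we
have $x<g(x)<g(x_M)\le r(x_M)<r(x)$.
\end{proof}

If $b\ne0$, we use the coordinate $Y=Y(x)=a+b(x-\kappa)$ and define $G$ by
$G(Y(x))=Y(g(x))$. For either sign of $b$, on $Y(I)$ we have
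\begin{equation}\label{G}
\begin{gathered}
G(Y)>Y\ \ (Y<a),\qquad G(Y)\le\frac a{Y-\eta}\ \ (\eta<Y\le a),\\
\frac a{Y-\eta}\le G(Y)<Y\ \ (Y>a).
\end{gathered}
\end{equation}
The function $y=Y(\psi)$ solves $y=K*G(y)$. Differentiating this equation gives
\begin{equation}\label{har}
(e^{\ell t}y(t))'=\ell e^{\ell t}\int_0^\infty\mu e^{-\mu s}G(y(t+s-h))\,ds .
\end{equation}
For $\mu=\infty$ the integral means $G(y(t-h))$. The monotonicity of $e^{\ell t}y$
that follows from such a formula was also used in \cite{TAT}.

\begin{lemma}\label{low}
Let $b\neq0$, let $\psi\not\equiv\kappa$ be persistent, and suppose that
$y(0)=y_0:=\inf y$. Then $G(y)>0$, the function $e^{\ell t}y(t)$ increases,
$y(-h)>1/y_0$ and $y_0>e^{-\ell h/2}$.
\end{lemma}
\begin{proof}
We have $y_0<a$ by Lemma \ref{range}. At the minimum, the differential equation
gives $G(y(-h))\le y_0$. By \eqref{G} this forces $y(-h)>a$ and
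$y_0\ge G(y(-h))>1/y(-h)>0$. Hence $G(y)>0$ everywhere, and $e^{\ell t}y$ increases
by \eqref{har}. Finally, $1/y_0<y(-h)\le e^{\ell h}y_0$.
\end{proof}

The next lemma shows that averaging with $K$ overcomes any expansion by $g$ that is
polynomially small in the delay.

\begin{lemma}\label{contr}
There is an absolute constant $\delta_0\in(0,1)$ with the following property. Let
$\psi$ be persistent. Let $V\ge0$ be a convex Lipschitz function on $g([m,M])$ that
vanishes only at $\kappa$ and is $C^1$ elsewhere. If
\[
V(g(x))\le\Lambda V(x)\ \text{ on }[m,M],\qquad
1<\Lambda\le1+\delta_0(1+\ell h)^{-3},
\]
then $\psi\equiv\kappa$.
\end{lemma}
\begin{proof}
Suppose not. Measure time in units of $1/\ell$ and put $L=1+\ell h$. Then $K$ has
mean $H=\ell(h+1)\in[L-1,L]$ and variance in $[1,2]$. Convolution preserves
log-concavity. A log-concave density with mean $0$ and variance $1$ is bounded below
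by an absolute positive constant on a fixed neighbourhood of $0$
\cite[Section 5]{LV}. So there is an absolute $\alpha\in(0,1)$ such that
\begin{equation}\label{lc}
K^{*n}(r)\ge\alpha/\sqrt n\quad\text{for }|r-nH|\le\alpha\sqrt n .
\end{equation}
Put $T=10\alpha^{-2}L^3$ and
\[
V^*=\sup V(\psi),\qquad d=1-V(\psi)/V^*,\qquad
\mathcal T=\{t:V(\psi(t))\ge V^*/\Lambda^2\}\neq\emptyset .
\]

\emph{Step 1: two properties of $\mathcal T$ and $d$.} The set $\mathcal T$ contains
every $t$ with $\psi(t)<x_M$. Indeed, if $m<x_M$, Lemma \ref{range} gives
$V(m)\le\Lambda V(M)\le\Lambda^2V(x_M)$. Next, as in \eqref{har},
$\psi'=\bar g-\psi$, where $\bar g$ is an average of values of $g(\psi)$. By
convexity, $V(\psi)'\le V(\bar g)-V(\psi)\le\Lambda V^*$ almost everywhere. Thus
$d'\ge-2$.

\emph{Step 2: if $t\in\mathcal T$, then $d<1/2$ on $J_t=[t-3T,t-T]$.} Jensen's
inequality gives $V(\psi)\le\Lambda K*V(\psi)$. Iterating,
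\begin{equation}\label{up}
(K^{*n}*d)(t)\le1-\Lambda^{-n-2}\le(n+2)(\Lambda-1).
\end{equation}
Given $r\in[T,3T]$, let $n$ be the least integer with $nH+\alpha\sqrt n\ge r$. The
choice of $T$ forces $\alpha\sqrt n\ge2L$. By minimality,
$(n-1)H+\alpha\sqrt{n-1}<r$. This has two consequences. First, \eqref{lc} holds on
$[r-1,r]$. Second, $n\le CL^2$ with $C$ absolute: use $H\ge L/2$ if $H\ge1$, and
$L<2$ if $H<1$. If $d(t-r)\ge1/2$, then $d\ge1/4$ on $[t-r,t-r+1/8]$, so
$(K^{*n}*d)(t)\ge\alpha/(32\sqrt n)$. This contradicts \eqref{up} when $\delta_0$ is
small.

\emph{Step 3: if $t\in\mathcal T$, then $\psi<x_M$ somewhere in $W=[t-2T,t-T]$.} By
Step 2, $\psi-\kappa$ has a constant sign on $J_t\supset W$. If $\psi\ge x_M$ on
$W$, then $g(\psi)-\kappa$ has the opposite sign on $W$. Let $\tilde V$ equal $V$ on
the side of $\kappa$ containing $\psi(W)$, and $0$ on the other side. It is convex.
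At the midpoint $t'$ of $W$, the inequalities of Jensen and Chebyshev give
\[
\frac{V^*}2<\big(K*\tilde V(g(\psi))\big)(t')\le\Lambda V^*\int_{|r|>T/2}K(r)\,dr
\le2V^*\frac{4(H^2+2)}{T^2}<\frac{V^*}2,
\]
which is absurd.

Starting from any $t_0\in\mathcal T$, we obtain points $t_{j+1}\in[t_j-2T,t_j-T]$
with $\psi(t_{j+1})<x_M$, and $\psi<\kappa$ on every $J_{t_j}$. These intervals
cover a left half-line. A limit of the translates $\psi(t_j+\cdot)$ is then a
persistent solution that is at most $\kappa$ everywhere and at most $x_M$ at $0$.
This contradicts Lemma \ref{range}.
\end{proof}

\section{Heteroclinic solutions of Eq. \eqref{twe}}

We prove Theorem \ref{main} by establishing {\bf(L)}. Let $\eta$ be the upper bound
for $|\Gamma|-1$ in (i) or (ii), and suppose that $\psi\not\equiv\kappa$ is
persistent.

If $b=0$, Lemma \ref{env} allows us to apply Lemma \ref{contr} with $V=|x-\kappa|$
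and $\Lambda=1+\eta$, and we reach a contradiction in both cases. So let $b\ne0$.
Passing to a limit of translates, we may assume that $y(0)=y_0=\inf y$.

Suppose that $y_0>\eta$. Consider the convex function
\[
v(Y)=\max\{Y/a,\,a/Y\}-1,\qquad Y>0 .
\]
The value $v(a/(Y-\eta))$ equals $a\,v(Y)$ for $Y\ge a$, and $Yv(Y)/(Y-\eta)$ for
$\eta<Y\le a$. Since $G(Y)$ lies between $Y$ and $a/(Y-\eta)$, the function
$V(x)=v(Y(x))$ satisfies
\begin{equation}\label{Lam}
V(g(x))\le\Lambda V(x)\ \text{ on }[m,M],\qquad \Lambda=\frac{y_0}{y_0-\eta}\ge a .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Take $\delta=\delta_0/2$. By Lemma \ref{low},
$\eta/y_0\le\delta(1+\ell h)^{-3}$. So \eqref{Lam} and Lemma \ref{contr} give a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Here $C$ denotes positive constants depending only on $c_0$ and $\varepsilon$, and
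$o(1)$ refers to $h\to\infty$, uniformly in $c\ge c_0$. If
$y_0\ge h^4e^{-\ell h/2}$, then $\Lambda-1\le Ch^{-4}$ and Lemma \ref{contr} applies.
It remains to exclude
\begin{equation}\label{reg}
e^{-\ell h/2}<y_0<h^4e^{-\ell h/2}.
\end{equation}
By {\bf(F)} and \eqref{G}, $G(Y)\ge\min\{1,1/Y\}$.

\emph{Step 1: the solution stays away from the pole.} Let $E(t)=e^{\ell t}y(t)$ and
$B=E(-h/2)$. By Lemma \ref{low}, $B\ge e^{-\ell h}/y_0$. For $r\le-2h/3$ we have
$1/y(r)\ge e^{\ell r}/B$ and $e^{\ell r}/B\le y_0e^{\ell h/3}<1$. Hence
$G(y(r))\ge e^{\ell r}/B$. Keep only $s\le h/3$ in \eqref{har} and use
$\ell\mu=\mu-\ell=c^2$. This gives
\[
E'(t)\ge B^{-1}e^{2\ell t-\ell h}(1-e^{-c^2h/3}),\qquad -h/2\le t\le0 .
\]
Integrating,
\[
y_0\ge B+(1-o(1))\frac{\theta^2}{4B}\ge(1-o(1))\theta .
\]
As $\eta=(1-\varepsilon)\theta$, we get $y_0>\eta$ and $\Lambda\le2/\varepsilon$.
Thus, on the range of $y$,
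\begin{equation}\label{two}
\min\{1,1/Y\}\le G(Y)\le C\max\{1,1/Y\}\le C/y_0 .
\end{equation}

\emph{Step 2: a deep minimum is preceded by a chain of high peaks.} Suppose
$y(t)\le Cy_0$. Since $y=K*G(y)$, there is $t'\in[t-h-1,t-h]$ with
$G(y(t'))\le Cy_0$. Then $y(t')\ge1/(Cy_0)$ by \eqref{two}.

Suppose instead that $y(t)\ge1/(Cy_0)$. We have $G(y)\le C/y_0$, and the tails of
$k$ are uniformly small. So $G(y(t'))\ge y(t)/2$ for some $t'$ with
$|t'-t+h|\le C$. Then $y(t')\le Cy_0$ by \eqref{two}.

Starting at $t=0$ and alternating these two arguments, we find, for $j=0,\dots,9$, a
point within distance $C$ of $-(19-2j)h$ at which $y\ge1/(Cy_0)$. Put
\[
\sigma_0=\ell^{-1}\ln(1/y_0),\qquad t_j=-(19-2j)h+\sigma_0 .
\]
By \eqref{reg}, $\sigma_0\le h/2$ and $\sigma_0\to\infty$. Since $E$ increases,
\begin{equation}\label{tent}
y(t_j+\sigma)\ge C^{-1}e^{-\ell\sigma}\quad\text{for }\sigma\ge-\sigma_0+C .
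\end{equation}
For smaller $\sigma$ we use $G(y)\le Ce^{\ell\sigma_0}$. Together these bounds give
\begin{equation}\label{past}
\int_{-\infty}^0e^{\ell\sigma}G(y(t_j+\sigma))\,d\sigma\le C .
\end{equation}

\emph{Step 3: each cycle slows the descent.} Let
$w_j(\sigma)=e^{\ell\sigma}(1+\sigma)^{-j}$, so that $w_j\ge1/C$ for $\sigma\ge0$.
We claim that
\begin{equation}\label{ind}
y(t_j+\sigma)\ge\frac1{Cw_j(\sigma)},\qquad\sigma\ge0,\quad j=0,\dots,9 .
\end{equation}
For $j=0$ this is \eqref{tent}. Assume it for some $j<9$. Then
$G(y(t_j+\sigma))\le Cw_j(\sigma)$ for $\sigma\ge0$. Using \eqref{past} and
$\mu-\ell\ge c_0^2$, we get
\[
y(t_j+h+\sigma)\le C+C\int_0^\infty k(\sigma-r)w_j(r)\,dr\le Cw_j(\sigma),
\qquad\sigma\ge0.
\]
By \eqref{two}, $G(y(t_j+h+r))\ge1/(Cw_j(r))$ for $r\ge0$. Therefore
\[
y(t_{j+1}+\sigma)\ge\frac1C\int_0^\sigma\frac{e^{-\ell(\sigma-r)}}{w_j(r)}\,dr
=\frac{e^{-\ell\sigma}}C\int_0^\sigma(1+r)^j\,dr .
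\]
Combined with \eqref{tent}, this proves \eqref{ind} for $j+1$.

Finally, take $j=9$ and $\sigma=h-\sigma_0\ge h/2$ in \eqref{ind}. We obtain
$y_0\ge C^{-1}h^9e^{-\ell h}/y_0$, which contradicts \eqref{reg} for large $h$.
\end{proof}

The last assertions of Theorem \ref{main} follow from Proposition \ref{known}(b).
For $c\ge1$ use (ii) and $\theta\ge\sqrt2e^{-h/2}$. For $c\le1$ use (i) and
$\ell<0.62$.

\section{Semi-wavefronts that do not converge}

Fix $c<\infty$ and $\varepsilon\in(0,1)$. Since $\ell<2k_0<\mu$, we can fix
$\rho\in(2k_0,\mu)$. Put
\[
p=e^{\rho h},\qquad\eta=(1+\varepsilon/2)\theta,\qquad\eta_1=(1+\varepsilon/4)\theta,
\]
and define
\begin{equation}\label{ex}
g(x)=\frac{px}{1+x\ln\big(1+e^{p(x-\eta)}\big)} .
\end{equation}
In this section $h\to\infty$, and constants depend only on $c$, $\varepsilon$ and
$\rho$. Note that $p\eta^2\to\infty$. Directly from \eqref{ex}, for large $h$,
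\begin{equation}\label{gb}
\frac{px}2\le g(x)\le px\ \ (x\le\eta),\qquad
\frac1{x+1}\le g(x)\le\frac1{x-\eta}\ \ (x>\eta),\qquad g\le2p\eta .
\end{equation}

\begin{lemma}\label{exl}
For large $h$, the function \eqref{ex} satisfies {\bf(H)}, {\bf(F)} and {\bf(S)},
and $Sg<0$ on $(0,\infty)\setminus\{x_M\}$. Moreover, $|\Gamma|-1=(1+o(1))\eta$,
$c_*<c$ and $c^*_{opt}=\infty$.
\end{lemma}
\begin{proof}
Clearly $g'(0)=p$ and {\bf(S)} holds. Let $R=1/g$. Then $R'=s-w$, where
\[
s=(1+e^{-p(x-\eta)})^{-1},\qquad w=1/(px^2).
\]
Since $R''>0$ and $R\to\infty$ at $0$ and at $\infty$, the function $g$ is unimodal.
Next,
\[
3R''^2-2R'R'''=3s'^2-2(s-w)s''+12w(s'/x+s/x^2).
\]
If $s''\ge0$, then $(s-w)s''\le ss''\le s'^2$. If $s''<0$, then $x>\eta$ and
$s>1/2>w$. In both cases the expression is positive, so $Sg=SR<0$.

As $g(x)/x$ decreases from $p$ to $0$, the fixed point $\kappa$ is unique. It
satisfies $\kappa(\kappa-\eta)=1+O(1/p)$, so $\kappa\to1$. Thus
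\[
-\Gamma=\kappa^2s(\kappa)-1/p=1+\kappa\eta+O(1/p)=1+(1+o(1))\eta .
\]
By \eqref{gb}, $g(g(x_M))\ge1/(3p\eta)$ and $g(1/(3p\eta))\ge1/(6\eta)>\kappa$. This
proves {\bf(F)}.

At a fixed $z\in(\rho,\mu)$ we have $(z/c)^2-z-1+pe^{-zh}<0$ for large $h$, so
$c_*<c$. By \eqref{a0}, $a_0^2>1+\pi^2/(4h^2)>\Gamma^2$ for every speed. Hence
$c^*_{opt}=\infty$ by Lemma \ref{roots}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose that $\phi$ is a wavefront of speed $c$. Translate it so that $-h$ is the
last time at which $\phi=\eta_1$. Thus $\phi>\eta_1$ on $(-h,\infty)$. We shall find
a later time at which $\phi<\eta_1$.

By \eqref{ie}, $-\ell\le\phi'/\phi\le\mu$. So $\eta_1/2\le\phi\le\eta$ on a
neighbourhood of $-h$ whose size does not depend on $h$. There $g(\phi)\ge p\theta/4$,
and hence
\begin{equation}\label{spike}
\phi(t)\ge C^{-1}p\theta\,k(t),\qquad t\in\R .
\end{equation}
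Put $t_0=-\rho h/\mu+C_1$. For large $h$ we have $-h+1<t_0<0$. Choose the constant
$C_1>0$ so that the right side of \eqref{spike} is at least $2\eta$ on
$[t_0,t_0+h]$. This is possible because $\rho>\ell$. For $t\ge t_0+h$,
\begin{equation}\label{split}
\phi(t)=Be^{-\ell t}+\int_{t_0}^\infty K(t-s)g(\phi(s))\,ds,
\end{equation}
where
\[
B=k_0\int_{-\infty}^{t_0}e^{\ell(s+h)}g(\phi(s))\,ds\ge p\theta/C .
\]
Define $t_*$ by $Be^{-\ell t_*}=\theta/2$. Then $t_*\ge\rho h/\ell-C$, and
\begin{equation}\label{gap}
t_*-2h-t_0\ge\delta_1h-C,\qquad
\delta_1=\frac\rho\ell+\frac\rho\mu-2=\frac\rho{k_0}-2>0 .
\end{equation}
Let the constant $C_2$ be given by $e^{\ell C_2}\theta/2=2\eta$. We split the
integral in \eqref{split}, at $t=t_*$, into three parts.

\emph{The interval $[t_0,t_0+h]$.} Here $g(\phi)\le2/\phi\le C/(p\theta k(s))$.
Since $e^{-\mu t_0}\le p$ and $e^{\ell(t_0+2h)}/p=e^{-\ell\delta_1h+\ell C_1}$,
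\[
\int_{t_0}^{t_0+h}\frac{e^{\ell s}\,ds}{p\,k(s)}
\le C\,\frac{e^{(\ell-\mu)t_0}+e^{2\ell(t_0+h)}}p\le Ce^{\ell t_0}.
\]
This part is therefore at most
\[
C\theta^{-1}e^{-\ell(t_*-h-t_0)}\le C\theta e^{-\ell(t_*-2h-t_0)},
\]
which is $o(\theta)$ by \eqref{gap}.

\emph{The interval $[t_0+h,t_*-C_2]$.} By \eqref{split},
$\phi(s)\ge\frac\theta2e^{\ell(t_*-s)}\ge2\eta$. So \eqref{gb} gives
\[
g(\phi(s))\le\chi(s)\,\frac2\theta\,e^{-\ell(t_*-s)},
\]
where $\chi\le2$, and $\chi=1+o(1)$ uniformly for $s\le t_*-h/2$. Now
\[
\int_\R K(r)e^{-\ell r}\,dr=\frac{e^{-\ell h}}{2\ell}=\frac{\theta^2}4,
\qquad\int_{-\infty}^{h/2}K(r)e^{-\ell r}\,dr=o(\theta^2).
\]
This part is therefore at most $(1+o(1))\theta/2$.

\emph{The interval $[t_*-C_2,\infty)$.} As $g\le2p\eta$ and $\rho<\mu$, this part is
at most $Cp\eta e^{-\mu h}=o(\theta)$.

Altogether $\phi(t_*)\le(1+o(1))\theta<\eta_1$, a contradiction. The remaining
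assertions are contained in Lemma \ref{exl}.
\end{proof}

\begin{remark}[The equation without diffusion]
The same threshold governs \eqref{dde}. By Section 4 with $c=\infty$, conditions
{\bf(H)}, {\bf(F)} and $|\Gamma|\le1+(\sqrt2-\varepsilon)e^{-h/2}$ make $\kappa$
globally attracting for large $h$.

Conversely, take \eqref{ex} with $\ell=1$ and $\rho=3$. By Lemma \ref{roots} and
\eqref{a0}, $\kappa$ is linearly stable. Suppose that a positive solution $u$ stays
in $[\eta_1,\eta]$ during a time interval of length $\ln(\eta/\eta_1)$ ending at
$-h$. Then $u(t)\ge p\theta e^{-t}/C$ for $t\ge0$. The computation above, with
$t_0=0$ and $B=e^hu(h)$, gives $u(t_*)<\eta_1$. Since $u'\ge-u$, the descent from
$\eta$ to $\eta_1$ takes at least the time $\ln(\eta/\eta_1)$, so the cycle repeats.
The solution with constant initial function $\eta$ therefore does not converge. Thus
{\bf(H)}, {\bf(F)} and local stability do not imply global stability in \eqref{dde}.
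\end{remark}

\section{The exact speed interval for Nicholson's equation}

The example \eqref{ex} is close to a linear fractional map over a wide range. We
now show that a quantitative bound on the cubic part of $g$ restores the linear
prediction.

\begin{theorem}\label{crit}
Assume {\bf(H)} and $|\Gamma|\le\min\{\sqrt2,a_0(h,c)\}$. For $u\in I$ put
$x=u-\kappa$ and $y=(g(u)-\kappa)/\Gamma$. Suppose that there are real constants
$\beta_1,\beta_2$ with $9\beta_1^2<2\beta_2$ such that
\begin{equation}\label{Q}
xy\ge y^2(1+\beta_1y+\beta_2y^2),\qquad u\in I .
\end{equation}
Then {\bf(L)} holds.
\end{theorem}
\begin{proof}
Let $\psi$ be persistent, and let $x(t)$, $y(t)$ correspond to $u=\psi(t)$. By Lemma
\ref{range}, $\psi(t)\in I$. Also $x=\Gamma K*y$. Take $q$ from Lemma \ref{freq} and
put $y_T=y\,1_{[-T,T]}$. Multiply the identity $x+qx'=\Gamma(K+qK')*y$ by $y$ and
integrate over $[-T,T]$. Plancherel's formula gives
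\begin{equation}\label{pop}
\int_{-T}^Txy\,dt=\frac{|\Gamma|}{2\pi}\int_\R\Pi(\omega)|\widehat{y_T}(\omega)|^2\,d\omega+R_T .
\end{equation}
The remainder $R_T$ consists of two terms. One is $-q\int_{-T}^Tyx'\,dt$, a boundary
term because $y$ is a function of $x$. The other comes from replacing $y$ by $y_T$
in the convolution. It is bounded in modulus by
\[
|\Gamma|\int_\R\Big(\int_{|t|\le T<|t-r|}|y(t)y(t-r)|\,dt\Big)\,|K+qK'|(dr).
\]
The inner set has measure at most $|r|$, and the measure $K+qK'$ has a finite first
moment. So $R_T$ is bounded, and $R_T\to0$ if $x$ and $y$ vanish at $\pm\infty$.

Let $a_0\le3/2$. Put $\tilde y(t)=y_T(t+\pi/\omega_0)$ and $n=(y_T+\tilde y)/2$. All
norms below are those of $L^2(\R)$. By \eqref{Q}, \eqref{pop}, Lemma \ref{freq} and
$|\Gamma|\le a_0$,
\[
\beta_2\|y_T^2\|^2+\tfrac12\|n\|^2\le-\beta_1\int y_T^3+R_T .
\]
The cubic term is controlled by $n$:
\[
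\Big|\int y_T^3\Big|=\frac12\Big|\int(y_T^3+\tilde y^3)\Big|
=\Big|\int n\,(y_T^2-y_T\tilde y+\tilde y^2)\Big|\le3\|n\|\,\|y_T^2\| .
\]
Therefore $(\beta_2-\frac92\beta_1^2)\int y_T^4\le R_T$.

Let $a_0>3/2$. Condition \eqref{Q} implies $xy\ge\frac{17}{18}y^2$, while
$|\Gamma|\Pi\le\frac{2\sqrt2}3<\frac{17}{18}$. So \eqref{pop} gives
$(\frac{17}{18}-\frac{2\sqrt2}3)\int y_T^2\le R_T$.

In both cases $y\in L^4(\R)$. Being uniformly continuous, $y$ vanishes at
$\pm\infty$, and so does $x=\Gamma K*y$. Hence $R_T\to0$, and the same inequalities
give $y\equiv0$. Thus $x\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nich}]
The function $g(u)=pue^{-u}$ satisfies {\bf(H)} and {\bf(S)}, with $x_M=1$ and
$\kappa=\ln p=1+a$, where now $a=|\Gamma|\in(1,\sqrt2]$. We have
\[
g(g(1))=\exp(2a+1-e^a)>\tfrac34,\qquad g(\tfrac34)=\tfrac34e^{a+1/4}>1+a .
\]
So {\bf(F)} holds.

For $w=u-1>0$ we have $dy/du=we^{a-w}/a>0$. On this branch $x$ is a function of $y$,
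with $x(0)=0$, $x'(0)=1$, $x''(0)=(a-1)/a$ and
\[
x'''(y)=(ae^{-a})^3\,\frac{e^{3w}(2w^2-4w+3)}{w^5}.
\]
We bound the factors by
\[
(ae^{-a})^3>0.04,\qquad 2w^2-4w+3\ge(2\sqrt6-4)w>0.89w,\qquad
\frac{e^{3w}}{w^4}\ge\Big(\frac{3e}4\Big)^4>17 .
\]
Hence $x'''>0.6$. Taylor's formula gives \eqref{Q} for $u\ge1$, with
$\beta_1=(a-1)/(2a)$ and $\beta_2=1/10$. Note that $9\beta_1^2<0.194<2\beta_2$. If
$u\in I$ and $u<1$, then by {\bf(F)} the same value $y<0$ is attained at a point of
$(1,\kappa)$, where $xy$ is smaller. So \eqref{Q} holds on all of $I$.

By Lemma \ref{roots} and Theorem \ref{crit}, {\bf(L)} holds for all finite
$c\le c^*_{opt}$. Proposition \ref{known} now gives the description of $\mathcal C$.
The statement on \eqref{dde} is the case $c=\infty$.

Finally, let $c=\infty$ and $h\ge3\pi/4$. The relation
$\omega_0h+\arctan\omega_0=\pi$ gives $\omega_0\le1$, so $a_0\le\sqrt2$. Local
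stability of $\kappa$ then forces $p\le e^{1+\sqrt2}$. The range $1<p\le e^2$ is
classical \cite{gyt}, so Smith's conjecture holds for these delays.
\end{proof}

\end{document}
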